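\documentclass[a4paper,12pt]{amsart}
\usepackage[left=2.5cm, right=2.5cm, top=3cm, bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
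\newcommand{\Xx}{\mathcal{X}}
\newcommand{\ga}{\mathfrak{g}}
\newcommand{\Ga}{\mathfrak{G}}
\newcommand{\sgn}{\mathrm{sgn}}

\title[Products in families of Fano hypersurfaces]{Products in families of Fano hypersurfaces and multiplicative Chow--K\"unneth decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a very general Fano hypersurface of degree at least six has no multiplicative Chow--K\"unneth decomposition. The same holds in degrees four and five when the dimension is not congruent to $2$ modulo $3$, and in particular for the quartic threefold. The obstruction is a secondary product of two cohomology classes in a family of hypersurfaces. We compute it on explicit singular hypersurfaces by means of Gauss sums, and show that it survives smoothing.
\end{abstract}

\maketitle

\section{Introduction}
The Chow motive $\mathfrak{h}(X)$ of a smooth complex projective variety is a commutative algebra, with product given by the small diagonal of $X^3$. Its Betti realization is the graded ring $H^*(X)$. A \textit{multiplicative Chow--K\"unneth decomposition}, in the sense of Shen and Vial \cite{SV}, is a lift of this grading to the algebra $\mathfrak{h}(X)$. Such a lift exists for abelian varieties and for K3 surfaces \cite{BV}, but not for a very general curve of genus at least three (see \cite{FLV} for a survey).

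Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d$. There is a multiplicative decomposition when $d\leq 2$, since the motive is then of Tate type, and also when $d=3$, by \cite{Diaz} and \cite{FLV}. It is natural to ask whether the other Fano hypersurfaces, those with $4\leq d\leq n+1$, behave like cubics. Our main result answers this question in the negative.

\begin{theo}\label{main-theo}
Let $n\geq 2$. Suppose that $d\geq 6$, or that $d\geq 4$ and $n\not\equiv 2 \pmod 3$. Then a very general hypersurface of degree $d$ in $\PP^{n+1}_\CC$ has no multiplicative Chow--K\"unneth decomposition.
\end{theo}

This gives Fano hypersurfaces without such a decomposition in every dimension $n\geq3$ and of every index, beginning with the quartic threefold. The proof does not use the sign of the canonical class, so we state the theorem in the whole range that it covers. We do not settle the cases $d\in\{4,5\}$ with $n\equiv 2 \pmod 3$. Some restriction is needed there, because of quartic surfaces.

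Our obstruction is analogous to the double Deligne--Beilinson Massey products of Magalh\~aes \cite{Mag}. He shows that a multiplicative Chow--K\"unneth decomposition makes the Hodge complex of $X$ isomorphic to its cohomology as an algebra in the derived category of mixed Hodge structures. He obstructs such an isomorphism by lifting two classes whose cup product vanishes and multiplying the lifts. For a hypersurface, the relevant component of the product goes from the square of the primitive part to the primitive part. It is an extension class of degree $n$, and mixed Hodge structures have no such extensions for $n\geq 2$. We work instead with sheaves on the base of a family. This leads to the following stronger statement, which concerns the multiplicative decompositions introduced by Voisin \cite{Voi}.

\begin{theo}\label{family-theo}
Let $(n,d)$ be as in Theorem \ref{main-theo} and let $\pi:\Xx\to B$ be the universal family of smooth hypersurfaces. There is no non-empty \'etale $B$-variety over which $R\pi_*\QQ$ has a multiplicative decomposition.
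\end{theo}

The difficulty is to find a product that survives on every Zariski open subset of the base. On a Fano variety there are no holomorphic forms to multiply. We use instead quartics of the form $Q(x_1^2,\dots,x_N^2)$, where the dual of the quadratic form $Q$ is supported on a sparse graph. A Fourier transform turns a triple product on such a quartic into a product of Gauss classes, one for each edge. The $p$-adic valuation of the corresponding Gauss sums shows that this product is not supported on a divisor. An explicit real cycle then carries it to smooth hypersurfaces of the required degree.

Earlier negative results include very general surfaces of degree at least seven in $\PP^3$ and Beauville's Fano blow-ups of $\PP^3$ along curves, both discussed in \cite{FLV}. Positive results for several families of Fano threefolds are in \cite{Lat1}. We know of no earlier example of a Fano hypersurface without a multiplicative decomposition. In fact, Xu \cite[Theorem 1.3]{Xu} asserts that every smooth Fano or Calabi--Yau hypersurface has one, and Laterveer \cite{Lat2} asserts this for quintic threefolds. These assertions are incompatible with Theorem \ref{main-theo}. We do not attempt to locate the discrepancy, and we use nothing from those two papers.

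Several ideas come from elsewhere. Voisin obstructed multiplicative decompositions for a family of curves by multiplying two $1$-forms on its total space \cite[Proposition 0.6]{Voi}. Our use of small tori around a singular fibre follows the theory of singularities of normal functions of Green and Griffiths \cite{GG}. Detecting coniveau by the divisibility of Frobenius eigenvalues goes back to Grothendieck, Deligne and Katz \cite{SGA7}. Lemma \ref{three-lemm} is a cohomological form of a computation with Gaussians familiar from the Weil representation \cite{Weil}.

\medskip
\noindent\textbf{Organization of the paper:} In section \ref{dec-sec}, we recall the two notions of multiplicative decomposition. In section \ref{double-sec}, we define double products in families and show that they are obstructions. Section \ref{gauss-sec} collects what we need on Gauss classes, and section \ref{quartic-sec} contains the main computation. In the final section, we pass to smooth hypersurfaces and prove both theorems.

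\section{Multiplicative decompositions}\label{dec-sec}
In this section, we recall how a decomposition of the motive gives one in families. Chow groups have rational coefficients.

\begin{defi}
A \textit{Chow--K\"unneth decomposition} of a smooth projective variety $X$ is a family of orthogonal idempotent correspondences $\pi^i$, with sum the diagonal, such that $\pi^i$ projects $H^*(X)$ onto $H^i(X)$. It is \textit{multiplicative} if
\[ \pi^k\circ\delta_X\circ(\pi^i\otimes\pi^j)=0 \qquad\text{for } k\neq i+j, \]
where $\delta_X$ is the small diagonal.
\end{defi}

\begin{defi}[\cite{Voi}]
A \textit{multiplicative decomposition} for a smooth projective morphism $\pi$ is an isomorphism $R\pi_*\QQ\cong\bigoplus_i R^i\pi_*\QQ[-i]$ in the derived category which induces the identity on cohomology sheaves and is compatible with cup products.
\end{defi}

Fix $n\geq 2$ and $d$. Let $V$ be the space of complex polynomials of degree at most $d$ in $n+1$ variables. Let $B\subset V$ be the open set of those whose homogenization in degree $d$ defines a smooth hypersurface, and let $\pi:\Xx\to B$ be the universal family. The following is a standard spreading argument (see \cite[Section 4]{Vial}).

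\begin{prop}\label{spread-prop}
Suppose that some fibre of $\pi$, whose coefficients are algebraically independent over $\QQ$, has a multiplicative Chow--K\"unneth decomposition. Then $\pi$ has a multiplicative decomposition over some non-empty \'etale $B$-variety.
\end{prop}
\begin{proof}
A field isomorphism $\CC\cong\overline{\CC(B)}$ identifies this fibre with the geometric generic fibre. The projectors and the finitely many relations between them spread out over an \'etale $B$-variety. There they act on $R\pi_*\QQ$ and decompose it \cite[Lemma 2.1]{Voi}. The relative small diagonal acts as the cup product, so the decomposition is multiplicative.
\end{proof}

\section{Double products in families}\label{double-sec}
In this section, we define the obstruction. Cohomology has complex coefficients. Let $K$ be a closed oriented manifold and $P:K\to V$ a smooth map. The smooth loci of the affine hypersurfaces $P_\kappa=0$ form a manifold
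\[ U_P=\{(\kappa,x)\in K\times\CC^{n+1} \mid P_\kappa(x)=0,\ d_xP_\kappa\neq 0\}. \]

\begin{defi}
The \textit{double product} of $\Gamma_1,\Gamma_2\in H^n_c(U_P)$ is the image of $\Gamma_1\Gamma_2$ in the ordinary cohomology group $H^{2n}(U_P)$.
\end{defi}

This class vanishes on every fibre, since the fibres are open subsets of smooth affine varieties of dimension $n$ and so have no compact component. It is thus a secondary invariant, like the products in \cite[Section 7.1]{Mag}.

\begin{lemm}\label{stable-lemm}
If $P$ has a non-zero double product and $P_0\in V$, then so has $P+\delta P_0$ for all sufficiently small $\delta$.
\end{lemm}
\begin{proof}
Choose a relatively compact open set $O\subset U_P$ such that both classes come from $H^n_c(O)$ and their product is non-zero in $H^{2n}(O)$. The manifolds $U_{P+\delta P_0}$ are the fibres of a submersion, which is trivial near a compact subset of a fibre. Hence $O$ is an open subset of $U_{P+\delta P_0}$ for small $\delta$. Now extend the two classes by zero.
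\end{proof}

\begin{prop}\label{obst-prop}
Let $B^0\subset B$ be Zariski open and let $B'\to B^0$ be a finite \'etale cover over which $\pi$ has a multiplicative decomposition. If $P(K)\subset B^0$, then all double products of $P$ vanish.
\end{prop}
\begin{proof}
Write $R^i=R^i\pi_*\CC$ and let $h$ be the hyperplane class. The decomposition makes the cohomology of $\Xx_{B'}$ a bigraded algebra with pieces $H^j(B',R^i)$. As in \cite[Lemma 1.4]{Voi}, we first show that $h\in H^0(B',R^2)$. Since $R^1=0$, we have $h=h'+\pi^*a$ with $h'\in H^0(B',R^2)$ and $a\in H^2(B')$. From $h'^{\,n+1}=0$ we get
\[ \pi_*(h^{n+1})=(n+1)\,d\,a. \]
The left side is the class of the divisor of hypersurfaces through a given point. This divisor is principal, so $a=0$.

Replacing $K$ by a finite cover, we may suppose that $P$ lifts to $B'$. Then $H^*(\Xx_K)$ is the bigraded algebra $\bigoplus H^j(K,R^i)$. Extend $\Gamma_1$ and $\Gamma_2$ by zero from $U_P$ to $\Xx_K$. As $h$ vanishes on $U_P$, we have $h\Gamma_l=0$. By hard Lefschetz, $h:R^i\to R^{i+2}$ is split injective for $i<n$. Therefore $\Gamma_l\in H^0(K,R^n)$, and
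\[ \Gamma_1\Gamma_2\in H^0(K,R^{2n})=H^0(K)\cdot h^n. \]
Such a class restricts to zero on $U_P$.
\end{proof}

\section{Gauss classes}\label{gauss-sec}
In this section, varieties are defined over a finite field $\FF_q$ of characteristic $p\equiv 1\pmod 4$, which we enlarge when needed. Cohomology is geometric \'etale cohomology with coefficients in $\Ql$-sheaves, where $\ell\neq p$. We omit Tate twists except when computing Frobenius eigenvalues. Fix a $p$-adic valuation on the algebraic numbers in $\Ql$, with value $1$ on $q$. The \textit{slope} of a Frobenius eigenclass is the valuation of its eigenvalue.

\subsection{Classes with proper support}
Given $\rho:X\to S$ and a sheaf $\mathcal F$ on $X$, a class \textit{with support proper over $S$} is an element of $H^*(S,R\rho_!\mathcal F)$. These classes admit base change, pull-back by proper $S$-morphisms, extension by zero, and products with ordinary classes. If $\rho$ is smooth and $\mathcal F$ comes from $S$, they can be integrated along the fibres, and the Fubini and projection formulas hold. If $\alpha$ has support proper over $S$ and $\beta$ is a class on $S$ with support proper over $S'$, then $\alpha\cdot\rho^*\beta$ has support proper over $S'$.

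When some support conditions on the factors already make the support of a product proper, the other conditions may be forgotten without changing the resulting class. Indeed, on a compactification where all the maps involved extend, each factor has coefficients in an extension of its sheaf which is zero on part of the boundary. The tensor product is the extension by zero as soon as these parts cover the boundary.

\subsection{Exponential sheaves}
Fix a non-trivial additive character of $\FF_p$. For a function $f$, let $\Ee(f)$ be the associated Artin--Schreier sheaf. For a multiplicative character $\theta$, let $\Ll_\theta(f)$ be the Kummer sheaf on $\{f\neq0\}$, extended by zero. Let $\phi$ be the quadratic character. We use the following facts. For the first three, see \cite[Sommes trig., \S 4]{SGA4h}; the second follows from the first by diagonalizing \'etale locally. For the last, see \cite[Expos\'e XXI, \S5]{SGA7}.

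\begin{enumerate}
\item For $\theta\neq1$, the map $H^*_c\to H^*$ for the sheaf $\Ll_\theta(x)\otimes\Ee(x)$ on $\Gm$ is an isomorphism. These groups have dimension one and lie in degree one, and the eigenvalue is a Gauss sum of $\theta$, up to sign. We fix a generator and write $\ga_\theta(f)$ for its pull-back by $f$. It has coefficients in $\Ll_\theta(f)\otimes\Ee(f)$.
\item Let $W$ be a non-degenerate quadratic form on $\rho:S\times\Af^N\to S$. Then $R\rho_!\Ee(W)=R\rho_*\Ee(W)$ is $\Ll_\phi(\det W)[-N]$, twisted by a constant of slope $N/2$. This gives the \textit{Gaussian class} $\Ga(W)$, of degree $N$, with coefficients in $\Ll_\phi(\det W)\otimes\Ee(W)$ and support proper over $S$. By duality, $\alpha\mapsto\int\alpha\cdot\Ga(-W)$ identifies the cohomology of $S\times\Af^N$ with coefficients in $\Ee(W)$ with that of $S$ with coefficients in $\Ll_\phi(\det W)$, up to a shift by $N$. The same holds after tensoring with a lisse sheaf on $S$.
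\item By Stickelberger's theorem, there is a character $\chi$ of order four such that $\ga_\chi$ has slope $1/4$. We fix it. The class $\ga_\phi$ has slope $1/2$. On $D=\Af^1\smallsetminus\{0,1\}$, the map $H^1_c\to H^1$ for the sheaf $\Ll_\chi(v(1-v))$ is an isomorphism of one-dimensional spaces. A generator $\beta$ has eigenvalue the Jacobi sum $-J(\chi,\chi)$, of slope $\frac14+\frac14-\frac12=0$.
\item If $\dim Y\leq e$ and $\Nn$ is a lisse sheaf of rank one and finite order, then all slopes on $H^*_c(Y,\Nn)$ are at most $e$.
\end{enumerate}

\begin{lemm}\label{three-lemm}
Let $S$ be smooth and connected, let $G$ be a non-degenerate quadratic form on $S\times\Af^N$, and let $s_1,s_2,s_3$ be units on $S$ with sum zero. Put $\overline G=-(s_1s_2/s_3)G$. Let $i:H\to S\times(\Af^N)^3$ be the inclusion of $\{\sum s_lu_l=0\}$. Then $\sum s_lG(u_l)=\overline G(u_1-u_2)$ on $H$, and
\[ \prod_{l=1}^3\Ga\big(s_lG(u_l)\big)=c\cdot i_*\Ga\big(\overline G(u_1-u_2)\big) \]
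for a constant $c\neq0$, as classes with support proper over the space of $(u_1,u_2)$.
\end{lemm}
\begin{proof}
Let $b$ be the symmetric bilinear form with $b(u,u)=G(u)$, and put $\bar u=-(s_1u_1+s_2u_2)/s_3$. Then $H=\{u_3=\bar u\}$ and
\[ \sum_l s_lG(u_l)=\overline G(u_1-u_2)+s_3\,b(u_3-\bar u,\,u_3+\bar u). \]
The vectors $u_1-u_2$, $w=u_3-\bar u$ and $w'=u_3+\bar u$ form a system of coordinates. Integrating over $w'$ shows that restriction to $\{w=0\}$ is an isomorphism on the compactly supported cohomology of $\Ee(s_3b(w,w'))$. Dually, the cycle class of $\{w=0\}$ generates its ordinary cohomology. By the K\"unneth formula, both sides of the asserted identity are therefore nowhere vanishing sections of the rank one local system in (2). So they are proportional as ordinary classes. By (2) for the form $s_3G(u_3)$, forgetting the support condition in $u_3$ is an isomorphism.
\end{proof}

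\subsection{Restriction to open subsets}
The next lemma is our source of classes that survive at the generic point.

\begin{lemm}\label{slope-lemm}
Let $S$ be smooth and connected, let $\Nn$ be a lisse sheaf of rank one and finite order on $S$, and let $W$ be a quadratic form on $S\times\Af^N$. Suppose that, for all $j$, the locus where $W$ has corank $j$ has codimension at least $j$. Then a non-zero eigenclass of slope $N/2$ in $H^*(S\times\Af^N,\Nn\otimes\Ee(W))$ has non-zero restriction to $O\times\Af^N$, for every dense open $O\subset S$.
\end{lemm}
\begin{proof}
Put $Y=S\smallsetminus O$ and $e=\dim S$. If the restriction vanishes, the slope $N/2$ occurs in cohomology with support in $Y\times\Af^N$. By duality, the slope $e+N/2$ occurs in
\[ H^*_c(Y\times\Af^N,\Nn^{-1}\otimes\Ee(-W)). \]
The part $Y_j$ of $Y$ where the corank is $j$ has dimension at most $e-\max(1,j)$. Over $Y_j$, the compactly supported cohomology of the fibres is a rank one sheaf of finite order, twisted by a constant of slope $(N-j)/2+j$. By (4), the slopes contributed by $Y_j$ are at most
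\[ e-\max(1,j)+(N+j)/2<e+N/2. \]
This is a contradiction.
\end{proof}

\section{Products on even quartics}\label{quartic-sec}
In this section, we construct a family of affine hypersurfaces and compute a product on it. The first subsection is valid in any characteristic different from $2$.

\subsection{A family of quartic forms}
Let $m\geq1$ and $N=3m+1$. Consider the set of $N$ vertices
\[ I=\{a_1,\dots,a_m,\ b_1,\dots,b_m,\ c_0,\dots,c_m\} \]
and the following sets of edges, where $1\leq i\leq m$:
\[ E_1=\{c_{i-1}b_i,\ b_ic_i,\ c_mc_0\},\qquad E_2=\{c_{i-1}a_i,\ a_ic_i,\ c_mc_0\},\qquad E_3=\{a_ib_i\}. \]
Thus $E_1$ and $E_2$ are cycles of odd length $2m+1$, and $E_3$ is a matching. Let $I_l$ be the set of vertices of $E_l$. Each vertex lies in exactly two of the $I_l$. Let $E$ be the union of the $E_l$ and $E'$ their disjoint union, in which the edge $c_mc_0$ appears twice. The edges of $E$ with both ends in $I_l$ are precisely those of $E_l$. For an edge $e=kk'$, write $\eta^e=\eta_k\eta_{k'}$. We consider the quadratic forms on $\Af^I$
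\[ G_g=\sum_{e\in E}g_e\eta^e\quad(g\in\Gm^E),\qquad W_{g'}=\sum_{e\in E'}g'_e\eta^e\quad(g'\in\Gm^{E'}). \]

\begin{lemm}\label{corank-lemm}
In each of these two families, the locus of corank $j$ has codimension at least $j$. In particular, the general member is non-degenerate.
\end{lemm}
\begin{proof}
It suffices to show that the pairs consisting of a form and a vector $\eta$ in its kernel form a variety of dimension at most that of the family. Stratify by the support $J\subset I$ of $\eta$. For fixed $\eta$, the gradient at $\eta$ is linear in the coefficients, and we need this linear map to have rank at least $|J|$. Its image is spanned by the vectors $\eta_{k'}\mathbf e_k+\eta_k\mathbf e_{k'}$, where $kk'$ is an edge.

If $J=I$, rescaling turns these into the vectors $\mathbf e_k+\mathbf e_{k'}$. They span, since the graph is connected and has an odd cycle. If $J\neq I$, use the Hamiltonian cycle $c_0a_1b_1c_1\cdots a_mb_mc_m$, and write $k^+$ for the successor of $k$. Order the vertices along the cycle so that the last one is not in $J$. The vectors of the edges $kk^+$ with $k\in J$ have distinct leading terms $\eta_k\mathbf e_{k^+}$, so they are independent.
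\end{proof}

Suppose that $G=G_g$ is non-degenerate. Let $\lambda(y)$ be the critical point of the function $\eta\mapsto\langle\eta,y\rangle-G(\eta)$ and let $Q(y)$ be its critical value. Then $\lambda$ is a linear isomorphism, $Q$ is a quadratic form, and for all $\eta$,
\begin{equation}\label{leg-eq}
Q(y)=\langle\eta,y\rangle-G(\eta)+G(\eta-\lambda(y)).
\end{equation}
Write $x^2=(x_k^2)_{k\in I}$. Our quartic form is
\[ F_g(x)=Q(x^2). \]

Put $g_i=g_{a_ib_i}$. Take in (\ref{leg-eq}) the vector $\eta\in\Af^{I_3}$ with $\eta_{a_i}=y_{b_i}/g_i$ and $\eta_{b_i}=y_{a_i}/g_i$. We get
\[ Q(y)=\sum_i y_{a_i}y_{b_i}/g_i+G(\eta-\lambda(y)), \]
and $\eta-\lambda(y)$ lies in the $G$-orthogonal complement of $\Af^{I_3}$. This complement is non-degenerate of dimension $m+1$. The vector $y$ is determined by $\eta-\lambda(y)$ and the $y_{a_i},y_{b_i}$.

Choose a connected variety $R$, \'etale over $\Gm^E$, on which $G$ is non-degenerate, the functions $g_e$ and $\det G$ are fourth powers, and the complement has an orthonormal basis. Over $R$ we have
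\begin{equation}\label{normal-eq}
F_g=\sum_{j=0}^m Y_j^2+\sum_{i=1}^m z_i^2z_i'^{\,2},\qquad z_i=x_{a_i}/\sqrt{g_i},\quad z_i'=x_{b_i},
\end{equation}
where the $Y_j$ are linear in $x^2$. The map $x\mapsto(Y,z,z')$ is the quotient by the sign changes of $x_{c_0},\dots,x_{c_m}$.

\begin{exam}
For $m=1$, the form $G$ is a general quadratic form in four variables with no square terms. The quartic threefolds $F_g(x)=w^4$ are the ones that we will smooth in dimension three.
\end{exam}

Let $M=\{F_g=1\}\to R$. It is smooth and affine of relative dimension $3m$. Setting $\mu_i=z_iz_i'$ gives a map from $M$ to the affine quadric
\[ \Sph=\Big\{\sum Y_j^2+\sum\mu_i^2=1\Big\} \]
of dimension $2m$. Let $\sigma\in H^{2m}(M)$ be the pull-back of a generator of $H^{2m}(\Sph)$. Over $\CC$, we take the Poincar\'e dual of the real sphere, which is a generator because its self-intersection is $\pm2$. Let $\sgn$ be the character of $\{\pm1\}^I$ given by the product of the coordinates in $I_3$.

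\begin{lemm}\label{sigma-lemm}
The eigenspace $H^k(M)_\sgn$ is zero for $k<2m$, and is spanned by $\sigma$ for $k=2m$.
\end{lemm}
\begin{proof}
The quotient of $M$ by the sign changes of the $x_{c_j}$ is $R\times\overline M$, where $\overline M$ is the smooth variety $\sum Y_j^2+\sum z_i^2z_i'^{\,2}=1$. The locus $\prod\mu_i=0$, in $\overline M$ or in $\Sph$, is a union of fixed loci of reflections on which $\sgn$ is $-1$. Removing it does not change the $\sgn$-part of $H^*_c$, nor, by duality, that of $H^*$. The complement in $\overline M$ is the product of the complement in $\Sph$ with the torus $\Gm^m$ of the coordinates $z_i$. Translations act trivially on the cohomology of this torus, and reflections act by $-1$ on $H^{2m}(\Sph)$. Hence $H^*(\overline M)_\sgn=H^{2m}(\Sph)\otimes H^{*-2m}(\Gm^m)$.
\end{proof}

We also allow $m=0$. In that case $R$ is a point, $F=x^4$, $Y_0=x^2$, and $\sigma$ is the function $x^2$ on $M=\{x^4=1\}$.

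\subsection{The triple product}
We now work in the setting of section \ref{gauss-sec}, with $m\geq1$. Put $\theta_1=\theta_2=\chi$ and $\theta_3=\phi$. For $s\in\Gm$ and $\eta\in\Af^{I_l}$, let
\[ \xi_l=\prod_{e\in E_l}\ga_{\theta_l}(-s\,g_e\eta^e). \]
Its coefficients are $\Ll_{\theta_l}(s^{|E_l|})\otimes\Ll_\phi(\prod_k\eta_k)\otimes\Ee(-sG(\eta))$. For $l=1,2$, the monomials of the odd cycle $E_l$ define an isogeny $\Gm^{I_l}\to\Gm^{E_l}$. So $\xi_1$ and $\xi_2$ have support proper over $R\times\Gm$. Define
\begin{equation}\label{fourier-eq}
\tilde\gamma_l=\int_{\eta\in\Af^{I_l}}\xi_l\cdot\prod_{k\in I_l}\Ga(s\eta_kx_k^2)\cdot\Ga\big(sG(\eta-\lambda(x^2))\big).
\end{equation}
Here $\Ga(s\eta_kx_k^2)$ is the Gaussian class in the single variable $x_k$. It is defined for $\eta_k\neq0$, which suffices because the coefficient sheaf of $\xi_l$ is extended by zero. The last factor is pulled back by $u=\eta-\lambda(x^2)\in\Af^I$, and it makes the support proper in $\eta$.

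By (\ref{leg-eq}), the Artin--Schreier sheaves in the integrand multiply to $\Ee(sF(x))$. The Kummer sheaves in $\eta$ cancel. The character in $s$ is $\chi^{2m+1}\phi^{2m+1}\phi^{N}=\chi$ for $l=1,2$, and $\phi^{m}\phi^{2m}\phi^N=\phi$ for $l=3$. So $\tilde\gamma_l$ is a class on $R\times\Gm\times\Af^I$ with coefficients in $\Ll_{\theta_l}(s)\otimes\Ee(sF)$.

The classes $\tilde\gamma_1$ and $\tilde\gamma_2$ have degree $N$. Their support is proper over $R\times\Gm$, because $(\eta,x)\mapsto(\eta,u)$ is finite. The class $\tilde\gamma_3$ has degree $2m+1$. It lies in the $\sgn$-eigenspace, because $\Ga(s\eta_kx_k^2)$ is odd in $x_k$.

The open set $\Omega=\{F\neq0\}\subset R\times\Af^I$ is the quotient of $M\times\Gm$ by $\mu_4$, via $(x,w)\mapsto wx$. We say that a class on $M$ has \textit{type} $\theta$ if it is a $\mu_4$-eigenclass which descends to a class on $\Omega$ with coefficients in $\Ll_\theta(F)^{-1}$. For instance, $\sigma$ has type $\phi$.

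\begin{lemm}\label{type-lemm}
There are classes $\gamma_1,\gamma_2$ on $M$, of degree $3m$ and type $\chi$, with support proper over $R$, such that $\tilde\gamma_l=\gamma_l\cdot\ga_\chi(sF)$. The restriction of $\tilde\gamma_3$ to $\Omega$ is a multiple of $\sigma\cdot\ga_\phi(sF)$.
\end{lemm}
\begin{proof}
Let $K_\theta$ be the part of type $\theta$ of the direct image with proper support of $\Ql$ under $M\to R$. It lies in degrees at least $3m$, since the fibres are smooth and affine. The direct image with proper support of $\Ql$ under $F:\Omega\to R\times\Gm$ is $\bigoplus_\theta K_\theta\boxtimes\Ll_\theta$. Hence that of $\Ll_\chi(s)\otimes\Ee(sF)$, from $\Omega\times\Gm$ to $R\times\Gm$, is
\[ \bigoplus_\theta K_\theta[-1]\boxtimes\Ll_{\chi/\theta}(s). \]
Only $\theta=\chi$ contributes to the cohomology of $R\times\Gm$. The locus $F=0$ contributes nothing, as $H^*(\Gm,\Ll_\chi)=0$. So the group containing $\tilde\gamma_l$ is
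\[ H^{3m}(R,K_\chi)\oplus H^{3m-1}(R,K_\chi). \]
The second summand is zero and the first is embedded by multiplication with $\ga_\chi(sF)$. The same computation with ordinary cohomology on $\Omega$ places $\tilde\gamma_3$ in $H^{2m}(M)_\sgn\oplus H^{2m-1}(M)_\sgn$. We conclude by Lemma \ref{sigma-lemm}.
\end{proof}

We are interested in the class
\[ \nu=\int_{M/R}\gamma_1\gamma_2\sigma\ \in H^{2m}(R). \]
Let $\Lambda$ be the curve of triples $s=(s_1,s_2,-1)$ of units with $s_1+s_2=1$, and evaluate $\tilde\gamma_l$ at $s_l$. Integrating first along the fibres of $F$, Lemma \ref{type-lemm} gives
\begin{equation}\label{nu-eq}
\int_{x\in\Af^I}\tilde\gamma_1\tilde\gamma_2\tilde\gamma_3=\nu\boxtimes\omega
\end{equation}
for some class $\omega$ of degree one on $\Lambda$, with coefficients in a Kummer sheaf.

We now compute the left side in another way. On $\Gm^{E'}\times\Af^I$, let
\[ \Theta=\prod_{l=1}^3\prod_{e\in E_l}\ga_{\theta_l}(g'_e\eta^e). \]
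At each vertex the characters of the incident edges of $E'$ multiply to $1$. So we may regard $\Theta$ as a class with coefficients in $\Nn\otimes\Ee(W_{g'})$, where $\Nn$ is a Kummer sheaf on $\Gm^{E'}$. It is non-zero: on $\Gm^{E'}\times\Gm^I$, the functions $g'_e\eta^e$ and $\eta_k$ are coordinates, and the K\"unneth formula applies. Its slope is
\begin{equation}\label{slope-eq}
\frac{2(2m+1)}4+\frac m2=\frac N2.
\end{equation}

\begin{prop}\label{triple-prop}
There is an \'etale map $R\times\Lambda\to\Gm^{E'}$, on whose image $W_{g'}$ is non-degenerate, and a constant $c\neq0$, such that
\[ \int_{x\in\Af^I}\tilde\gamma_1\tilde\gamma_2\tilde\gamma_3=c\int_{\eta\in\Af^I}\Theta\cdot\Ga(-W_{g'}). \]
\end{prop}
\begin{proof}
By (\ref{fourier-eq}), the left side is an integral over $x$ and three vectors $\eta^{(l)}\in\Af^{I_l}$. The classes $\xi_1$, $\xi_2$ and the one-variable Gaussians with $l=1,2$ make the support proper in $(\eta^{(1)},\eta^{(2)},x)$, since $I_1\cup I_2=I$. We may therefore apply Lemma \ref{three-lemm} to the three remaining Gaussians, with $u_l=\eta^{(l)}-\lambda(x^2)$. Observe that
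\[ \sum s_lu_l=\sum s_l\eta^{(l)},\qquad u_1-u_2=\eta^{(1)}-\eta^{(2)}. \]
Both expressions are independent of $x$. The first is a surjective linear function of the $\eta^{(l)}$, so the pull-back of $H$ is transverse. Up to a non-zero constant, the integral thus becomes one over $x$ and the subspace $\sum s_l\eta^{(l)}=0$, with the three Gaussians replaced by $\Ga(\overline G(\eta^{(1)}-\eta^{(2)}))$.

Parametrize this subspace by $\eta\in\Af^I$ as follows. For $k\in I_l\cap I_{l'}$ with $l<l'$, put
\[ \eta_k^{(l)}=\eta_k/s_l,\qquad \eta_k^{(l')}=-\eta_k/s_{l'}. \]
For $e\in E_l$, we then have $-s_lg_e(\eta^{(l)})^e=g'_e\eta^e$ with $g'_e=\pm g_e/s_l$. The two copies of $c_mc_0$ receive the coefficients $-g_e/s_1$ and $-g_e/s_2$, whose ratio determines $s$. So $(g,s)\mapsto g'$ is an open immersion of $\Gm^E\times\Lambda$ in $\Gm^{E'}$. Under this map, $\xi_1\xi_2\xi_3$ is $\Theta$.

The map $\eta\mapsto\eta^{(1)}-\eta^{(2)}$ is diagonal, with entries $-1/s_2$, $1/s_1$ and $1/s_1+1/s_2$, and so is invertible. By the first assertion of Lemma \ref{three-lemm},
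\[ \overline G(\eta^{(1)}-\eta^{(2)})=\sum_l s_lG(\eta^{(l)})=-W_{g'}(\eta). \]
Hence $W_{g'}$ is non-degenerate and the new Gaussian is a non-zero multiple of $\Ga(-W_{g'})$. The only factors still involving $x_k$ are $\Ga(\eta_kx_k^2)\cdot\Ga(-\eta_kx_k^2)$. Their integral over $x_k$ is a non-zero constant, by (2).
\end{proof}

\subsection{Affine hypersurfaces}
The varieties $M$ account for the dimensions divisible by three. To reach the others, consider the cubic polynomials
\[ f_t(u)=u(u^2+2tu+1),\qquad t\neq\pm1. \]
Let $R'$ be a connected finite \'etale cover of $\Af^1\smallsetminus\{\pm1\}$ on which $2(1-t)$ and $-2(1+t)$ are fourth powers. Let $m\geq0$, $r\in\{0,1,2\}$ and $n=3m+r$. Put $f=\prod_{j=1}^rf_{t_j}(u_j)$ and $S=R\times(R')^r$, and define
\[ U=\{F_g(x)=f(u)\neq0\}\to S,\qquad Z=\{w^4=f(u)\neq0\}\to(R')^r. \]
The fibres of $U$ are smooth open subsets of affine hypersurfaces of dimension $n$ and degree $\max(4,3r)$. The map
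\[ M\times Z\to U,\qquad (x,u,w)\mapsto(wx,u), \]
is a $\mu_4$-cover, along which we pull back classes without changing notation.

\begin{prop}\label{key-prop}
Work over $\CC$, and let $S^0\subset S$ be a dense Zariski open set. There are classes $\Gamma_1,\Gamma_2$ of degree $n$ on $U$, with support proper over $S$, such that
\[ \int_{M/R}\Gamma_1\Gamma_2\sigma\ \in H^{2m+2r}(R\times Z) \]
has non-zero restriction to the preimage of $S^0$.
\end{prop}
\begin{proof}
The claim is that a certain bilinear map between cohomology groups is non-zero. Spread all the varieties, including $S^0$, over a finitely generated subring $A\subset\CC$. By generic base change \cite[Th.\ finitude, 1.9]{SGA4h}, after localizing $A$, the $\ell$-adic versions of these groups and of the bilinear map are lisse sheaves and a morphism between them, compatible with base change. The ring $A$ has residue fields of characteristic $p\equiv1\pmod 4$. By the comparison theorem, it thus suffices to prove the claim in the setting of section \ref{gauss-sec}.

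Consider the two functions
\[ v_1=\frac{2(1-t)u}{(u+1)^2},\qquad v_2=\frac{-2(1+t)u}{(u-1)^2}. \]
They satisfy
\[ v_1(1-v_1)=\frac{2(1-t)f_t(u)}{(u+1)^4},\qquad v_2(1-v_2)=\frac{-2(1+t)f_t(u)}{(u-1)^4}. \]
Each $v_l$ is a finite map from an open subset of $\{f_t(u)\neq0\}\subset R'\times\Af^1$ to $R'\times D$. So, with $\beta$ as in (3),
\[ \beta_l=\prod_{j=1}^r v_l(t_j,u_j)^*\beta \]
extends by zero to a class on $\{f\neq0\}$ with coefficients in $\Ll_\chi(f)$ and support proper over $(R')^r$. The map $(t,u)\mapsto(v_1,v_2)$ is generically finite, because $(1-v_1)/(1-v_2)=(u-1)^2/(u+1)^2$.

Since $\gamma_l$ has type $\chi$ and $F=f$ on $U$, the product $\Gamma_l=\gamma_l\beta_l$ is a class on $U$ with constant coefficients. It has degree $n$ and support proper over $S$, and
\[ \int_{M/R}\Gamma_1\Gamma_2\sigma=\pm\,\nu\boxtimes\beta_1\beta_2. \]
We show that this is non-zero on every dense open set $O\subset R\times Z$.

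Suppose that $m\geq1$. The class $\Theta\boxtimes\beta^{\boxtimes 2r}$ on $\Gm^{E'}\times D^{2r}\times\Af^I$ is non-zero, and it has slope $N/2$ by (\ref{slope-eq}) and (3). By Lemmas \ref{corank-lemm} and \ref{slope-lemm}, together with (2), the class
\[ \Big(\int_\eta\Theta\cdot\Ga(-W_{g'})\Big)\boxtimes\beta^{\boxtimes2r} \]
is non-zero on every sufficiently small dense open subset of $\Gm^{E'}\times D^{2r}$. This property is preserved by pull-back along a dominant generically finite map, as one sees by shrinking and taking the trace. We apply this to $R\times\Lambda\times Z\dashrightarrow\Gm^{E'}\times D^{2r}$. By Proposition \ref{triple-prop} and (\ref{nu-eq}), the class $\nu\boxtimes\omega\boxtimes\beta_1\beta_2$ is non-zero on $O\times\Lambda$. Hence $\nu\boxtimes\beta_1\beta_2$ is non-zero on $O$.

If $m=0$, take for $\gamma_1=\gamma_2$ a non-zero function of type $\chi$ on $\{x^4=1\}$. Then $\nu$ is a non-zero constant. The same argument applies, using Lemma \ref{slope-lemm} with $N=0$ for the class $\beta^{\boxtimes2r}$.
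\end{proof}

\section{Double products on smooth hypersurfaces}
In this last section, we return to the complex numbers and deduce the main theorems. Write $n=3m+r$ with $r\in\{0,1,2\}$. The hypothesis of Theorem \ref{main-theo} says precisely that $d\geq\max(4,3r)$, so the polynomials $F_g-f$ belong to $V$.

\subsection{Smoothing}
The class $\sigma$ does not have compact support, so Proposition \ref{key-prop} does not yet give a double product. We obtain $\sigma$ as the limit of compact cycles in a family over a real torus.

\begin{prop}\label{smooth-prop}
Suppose that $d\geq\max(4,3r)$, and let $\Delta$ be a non-zero polynomial function on $V$. There is a map $P$ from a closed oriented manifold to $\{\Delta\neq0\}$ with a non-zero double product.
\end{prop}
\begin{proof}
\textit{Choice of the base.} In the coordinates of (\ref{normal-eq}), put
\[ F_{g,\tau}=F_g+\sum_{i=1}^m\big(\tau_iz_i^4+\tau_i'z_i'^{\,4}\big). \]
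Choose $P_0\in V$ at which the part of $\Delta$ of highest degree is non-zero. Then
\[ \Delta(F_{g,\tau}-f+\delta P_0) \]
is a non-zero polynomial in $\tau$ and $\delta$, with coefficients in $\mathcal O(S)$. Let $\Delta_1$ be the coefficient of the lowest power of $\delta$ that occurs. Give the variables $\tau_i,\tau_i'$ real weights $\alpha_i,\alpha_i'>1$, linearly independent over $\QQ$. Let $\Delta_0\in\mathcal O(S)$ be the coefficient of the monomial of lowest weight in $\Delta_1$.

Apply Proposition \ref{key-prop} to $S^0=\{\Delta_0\neq0\}$. Rational homology is spanned by the classes of closed oriented manifolds \cite{Thom}. So there is such a manifold $K$, of dimension $2m+2r$, with a smooth map to the preimage of $S^0$ in $R\times Z$, for which
\begin{equation}\label{number-eq}
\int_{M_K}\Gamma_1\Gamma_2\sigma\neq0.
\end{equation}
Here $M_K$ is the pull-back of $M$ to $K$. Let $\TT=(S^1)^m$. For $\zeta\in\TT$ and $\epsilon\geq0$, set
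\[ \tau_i=\epsilon^{\alpha_i}\zeta_i^4,\qquad \tau_i'=\epsilon^{\alpha_i'}\zeta_i^{-4}. \]
Over $K\times\TT$, consider the families
\[ U_\epsilon=\{F_{g,\tau}=f\neq0\},\qquad M_\epsilon=\{F_{g,\tau}=1\}. \]
A point of $K$ determines a point $(u,w)$ of $Z$, and $x\mapsto(wx,u)$ is a closed embedding $M_\epsilon\subset U_\epsilon$. Since $F_{g,\tau}$ is homogeneous, both families are submersive, including in the parameter $\epsilon$. The pull-backs of $\Gamma_1,\Gamma_2$ to $U_0$ have compact support. They therefore extend to classes with compact support on $\bigcup_{\epsilon\leq\epsilon_0}U_\epsilon$, for some $\epsilon_0>0$.

\smallskip
\textit{A real cycle.} The coordinates $(Y,z,z')$ define a proper map from $M_\epsilon$ to the family over $\TT$
\[ \overline M_\epsilon=\Big\{\sum Y_j^2+\sum\big(z_i^2z_i'^{\,2}+\tau_iz_i^4+\tau_i'z_i'^{\,4}\big)=1\Big\}. \]
Let $\Sigma_\epsilon\subset\overline M_\epsilon$ be the subset where the $Y_j$, $p_i=\zeta_iz_i$ and $p_i'=z_i'/\zeta_i$ are all real. It is the product of $\TT$ with the smooth real hypersurface
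\[ \Phi_\epsilon:=\sum Y_j^2+\sum\big(p_i^2p_i'^{\,2}+\epsilon^{\alpha_i}p_i^4+\epsilon^{\alpha_i'}p_i'^{\,4}\big)=1 \]
in $\RR^{3m+1}$, which we orient as the boundary of $\{\Phi_\epsilon\leq1\}$. Let $\sigma_\epsilon\in H^{3m}(M_\epsilon)$ be the pull-back of the Poincar\'e dual of $\Sigma_\epsilon$. The $\Sigma_\epsilon$ form a family of properly embedded oriented submanifolds. By Stokes' theorem, the number
\[ \mathcal I=\int_{M_\epsilon}\Gamma_1\Gamma_2\sigma_\epsilon \]
is independent of $\epsilon\in[0,\epsilon_0]$.

We compute it at $\epsilon=0$, where $M_0=M_K\times\TT$ and the $\Gamma_l$ come from $M_K$. The integral of $\sigma_0$ along $\TT$ is the pull-back of the class dual to the image of $[\Sigma_0]$ under the proper map $\Sigma_0\to\overline M$. This image lies in the preimage $\Pi$ of the real sphere of $\Sph$, because $\mu_i=p_ip_i'$. The semialgebraic set $\Pi$ has dimension $4m$. A Borel--Moore class of that degree on $\Pi$ is determined on the open part where $\prod\mu_i\neq0$, whose complement has smaller dimension.

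That open part is the product of an open subset of the real sphere with the torus $(\CC^*)^m$ of the coordinates $z_i=p_i/\zeta_i$. Over it, $\Sigma_0$ is a covering of degree $2^m$. The identity
\[ dp_i\wedge dp_i'=d\log|p_i|\wedge d\mu_i \]
shows that all the sheets induce the same orientation, and that it is the product orientation up to one global sign. Hence $\int_\TT\sigma_0=\pm2^m\sigma$. By (\ref{number-eq}), we have $\mathcal I\neq0$.

\smallskip
\textit{Conclusion.} For $\epsilon>0$ the cycle $\Sigma_\epsilon$ is compact, so $\sigma_\epsilon$ has compact support. As $\mathcal I\neq0$, the class $\Gamma_1\Gamma_2$ is then non-zero in the ordinary cohomology of $M_\epsilon$, and hence in that of $U_\epsilon$. Thus the map $F_{g,\tau}-f:K\times\TT\to V$ has a non-zero double product.

The function $\Delta_0$ does not vanish on the compact set $K$. So we can fix $\epsilon>0$ so small that $\Delta_1$ does not vanish on $K\times\TT$. For small $\delta\neq0$, the map $P=F_{g,\tau}-f+\delta P_0$ then takes values in $\{\Delta\neq0\}$. It has a non-zero double product by Lemma \ref{stable-lemm}.
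\end{proof}

\subsection{Multiplicative Chow--K\"unneth decompositions}
We can now prove the results of the introduction.

\begin{proof}[Proof of Theorems \ref{family-theo} and \ref{main-theo}]
Suppose that $\pi$ has a multiplicative decomposition over a non-empty \'etale $B$-variety. After shrinking, this variety is a finite \'etale cover of an open set $\{\Delta\neq0\}\subset B$. Propositions \ref{obst-prop} and \ref{smooth-prop} then contradict each other. This proves Theorem \ref{family-theo}. By Proposition \ref{spread-prop}, no hypersurface with algebraically independent coefficients has a multiplicative Chow--K\"unneth decomposition, which proves Theorem \ref{main-theo}.
\end{proof}

A smooth projective family has the \textit{Franchetta property} if every cycle on its total space that is homologically trivial on the fibres is rationally trivial on the fibres. The relative powers of the universal cubic hypersurface have this property up to the fourth \cite{FLV2}. In our range it already fails for the third power.

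\begin{coro}
Let $(n,d)$ be as in Theorem \ref{main-theo}. Then $\Xx\times_B\Xx\times_B\Xx\to B$ does not have the Franchetta property in codimension $2n$.
\end{coro}
\begin{proof}
The projectors $\pi^{2j}=\frac1d\,h^{n-j}\times h^j$ for $2j\neq n$, together with their complement $\pi^n$ and with $\pi^i=0$ for the other odd $i$, form a Chow--K\"unneth decomposition defined over $B$. For $k\neq i+j$, the cycles $\pi^k\circ\delta_X\circ(\pi^i\otimes\pi^j)$ are defined over $B$ and homologically trivial on the fibres. By Theorem \ref{main-theo}, one of them is non-zero in the Chow group of a very general fibre.
\end{proof}

\begin{thebibliography}{FLV21b}

\bibitem[BV04]{BV} A. Beauville and C. Voisin, \textit{On the Chow ring of a K3 surface}, J. Algebraic Geom. 13 (2004), 417--426.

\bibitem[Dia21]{Diaz} H. Diaz, \textit{The Chow ring of a cubic hypersurface}, Int. Math. Res. Not. IMRN (2021).

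\bibitem[FLV21a]{FLV} L. Fu, R. Laterveer and C. Vial, \textit{Multiplicative Chow--K\"unneth decompositions and varieties of cohomological K3 type}, Ann. Mat. Pura Appl. 200 (2021), 2085--2126.

\bibitem[FLV21b]{FLV2} L. Fu, R. Laterveer and C. Vial, \textit{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II}, J. \'Ec. polytech. Math. 8 (2021).

\bibitem[GG07]{GG} M. Green and P. Griffiths, \textit{Algebraic cycles and singularities of normal functions}, in Algebraic cycles and motives, vol. 1, London Math. Soc. Lecture Note Ser. 343, Cambridge Univ. Press, 2007.

\bibitem[Lat24]{Lat1} R. Laterveer, \textit{Some more Fano threefolds with a multiplicative Chow--K\"unneth decomposition}, Publ. Res. Inst. Math. Sci. 60 (2024), 561--581.

\bibitem[Lat]{Lat2} R. Laterveer, \textit{Questions on the Chow ring of complete intersections}, J. Math. Soc. Japan, online version.

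\bibitem[Mag26]{Mag} P. Magalh\~aes, \textit{Products in absolute Hodge cohomology and mixed Hodge formality}, arXiv:2609.21034.

\bibitem[SGA4$\frac12$]{SGA4h} P. Deligne, \textit{Cohomologie \'etale}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[SGA7]{SGA7} P. Deligne and N. Katz, \textit{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[SV16]{SV} M. Shen and C. Vial, \textit{The Fourier transform for certain hyperK\"ahler fourfolds}, Mem. Amer. Math. Soc. 240 (2016), no. 1139.

\bibitem[Tho54]{Thom} R. Thom, \textit{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954), 17--86.

\bibitem[Via17]{Vial} C. Vial, \textit{On the motive of some hyperK\"ahler varieties}, J. Reine Angew. Math. 725 (2017), 235--247.

\bibitem[Voi12]{Voi} C. Voisin, \textit{Chow rings and decomposition theorems for families of K3 surfaces and Calabi--Yau hypersurfaces}, Geom. Topol. 16 (2012), 433--473. Numbering as in arXiv:1102.1607.

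\bibitem[Wei64]{Weil} A. Weil, \textit{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.

\bibitem[Xu26]{Xu} Z. Xu, \textit{Motivic multiplicativity of complete intersections}, arXiv:2511.01362, version dated July 30, 2026.

\end{thebibliography}

\end{document}
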